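\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\def\G{\Gamma}
\def\Sg{\Sigma}
\def\s{\sigma}
\def\e{\epsilon}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\E{\mathbb{E}}
\def\K{\mathcal{K}}
\def\dist{\operatorname{dist}}

\begin{document}

\title{Heegaard gradient and algebraic fibers in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the criterion of Lackenby and Maher for virtual fibering to closed negatively curved manifolds of every dimension $n\ge3$. Such a manifold has a finite cover with positive first Betti number if and only if infinitely many of its finite covers can be cut into layers of bounded complexity. It virtually fibers algebraically if and only if this can be done with linearly many layers and Heegaard gradient zero. In that case all but finitely many of the covers are cyclic or dihedral over finitely many algebraic fibers. The layers need have no relation to the metric or to the covering maps.
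\end{abstract}

\maketitle

\section{Introduction}

Lackenby \cite{lac1,lac2} proposed that virtual fibrations of a hyperbolic $3$--manifold should be detected by slow growth of Heegaard genus in its finite covers. Maher \cite{maher} proved such a criterion for arbitrary covers. Suppose they have splittings of bounded Scharlemann--Thompson width, with genus sublinear in the degree. Then almost all of them fiber over a circle or a mirrored interval, and only finitely many fibers occur. Renard \cite{renard} made this quantitative, Biringer \cite{biringer} treated covers of bounded rank, and Agol \cite{agol} proved that every closed hyperbolic $3$--manifold is virtually fibered.

In higher dimensions there is a real distinction to detect. A group \emph{fibers algebraically} if it maps onto $\Z$ with finitely generated kernel. Many hyperbolic $n$--manifold groups do so virtually, by Kielak \cite{kielak}, and some cusped hyperbolic $5$--manifolds are bundles over the circle \cite{imm}. On the other hand, every finite cover of a closed quaternionic hyperbolic manifold of dimension at least $8$ has first Betti number zero. Maher's argument depends on minimal surfaces, compression bodies and the Thurston norm. We show that the criterion survives without them.

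A \emph{layering} of a closed manifold is a triangulation which presents it as a stack of cobordisms, called layers. Its \emph{width} is the largest number of simplices in a layer, and its \emph{length} is the number of layers. Its \emph{genus} is, roughly, the number of layers which contain a handle of index $0$, $1$, $n-1$ or $n$. Precise definitions are in Section \ref{section:straight}. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a closed orientable negatively curved manifold of dimension $n\ge3$. Let $M_i$ be finite covers of degree $d_i\to\infty$, with layerings of bounded width, length $O(d_i)$ and genus $g_i$. If the Heegaard gradient $g_i/d_i$ tends to zero, then for all but finitely many $i$ the group $\pi_1M_i$ maps onto $\Z$ or the infinite dihedral group with finitely generated kernel. These kernels may be chosen from finitely many conjugacy classes of subgroups of $\pi_1X$.

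Conversely, if $\pi_1X$ virtually fibers algebraically, then such covers and layerings exist.
\end{theorem}

The bound on width, taken alone, also has an exact meaning. By the number of cells of a manifold we mean the least number of cells in a CW--complex homotopy equivalent to it.

\begin{theorem}\label{betti}
Let $X$ be as above. Then $X$ has a finite cover with positive first Betti number if and only if it has covers $M_i$, of degree $d_i\to\infty$, with layerings of bounded width. If in addition $M_i$ has $o(d_i)$ cells, then some finite cover of $X$ has a connected infinite cyclic cover with finite-dimensional rational homology.
\end{theorem}

When there are few handles of every index, the kernels in Theorem \ref{main} have the homological properties of a fiber.

\begin{corollary}\label{duality}
In Theorem \ref{main}, suppose also that $M_i$ has $o(d_i)$ cells. Then for all but finitely many $i$ the kernel $G$ has finite-dimensional homology over every field $\F$, and $H^j(G;\F)\cong H_{n-1-j}(G;\F)$ for all $j$.
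\end{corollary}

\begin{proof}
It suffices to consider a kernel $G$ which occurs for infinitely many $i$. Its normalizer $N(G)$ contains $\pi_1M_i$, so $N(G)/G$ is infinite and virtually cyclic. Choose $t\in N(G)$ of infinite order modulo $G$. Then $\pi_1M_i\cap\langle G,t\rangle=\langle G,t^{k_i}\rangle$ has bounded index in $\pi_1M_i$. So $k_i$ is comparable to $d_i$, and the corresponding cover has $o(k_i)$ cells.

The module $H_j(G;\F)$ is finitely generated over $\F[t^{\pm1}]$. A free summand would give this cover a Betti number of at least $k_i$. So the module is torsion, and hence finite-dimensional. Milnor \cite{milnor} showed that if an infinite cyclic cover of a closed oriented $n$--manifold has finite-dimensional homology over a field, then it satisfies Poincar\'e duality in dimension $n-1$ over that field.
\end{proof}

The closest analogue of bounded Heegaard genus is that the covers are all obtained by gluing together the same two pieces.

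\begin{corollary}\label{gluing}
Let $A$ and $B$ be compact PL $n$--manifolds with the same boundary $\Sg$, and fix finitely many PL homeomorphisms of $\Sg$. Suppose that infinitely many finite covers of $X$ are homeomorphic to manifolds $A\cup_fB$, where $f$ is a word in these homeomorphisms and their inverses. Then $X$ has a finite cover with positive first Betti number. If the word lengths are at most linear in the degrees, then the conclusions of Theorem \ref{main} and Corollary \ref{duality} hold.
\end{corollary}

\begin{proof}
Triangulate $\Sg$. Extend this over $A$, over $B$, and over the mapping cylinder of each generator. A word of length $k$ then gives a layering of bounded width, length $k+2$ and genus two. The number of handles in $A\cup_fB$ is bounded independently of $f$, so the results above apply.
\end{proof}

These results fall short of a complete extension of Maher's theorem in two ways. First, Theorem \ref{main} assumes that the length is linear, which Maher does not need in dimension three. Without that assumption we prove only Theorem \ref{betti}. Second, for $n\ge4$ we obtain an algebraic and homological fiber, and we do not prove that the covers are fiber bundles.

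\subsection{Attributions}

Straightening a triangulated sweepout is due to Bachman, Cooper and White \cite{bcw} in dimension three, and the volume bound behind it to Gromov \cite{gromov} and Inoue and Yano \cite{iy}. Cutting a cover along two matching cross-sections and regluing is the last step of \cite{maher}. The uncrossing argument in Lemma \ref{order} is that of Bienstock and Seymour \cite{bs}. The main algebraic input is an embedding theorem of Kharlampovich and Myasnikov \cite{km}. Lemma \ref{stable} is an instance of metastability in the sense of Tao \cite{tao}.

\subsection{Background}

A Heegaard splitting in thin position lists the handles of a $3$--manifold so that the intermediate surfaces are as simple as possible. If these surfaces have bounded complexity, then each handle fits in a layer with a bounded number of simplices. Between two handles we insert product layers, which change one triangulation of the surface into the next by elementary moves. The result is a layering of bounded width, whose genus is at most the number of handles. Its length measures the complexity of the gluing maps.

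Hoffoss and Maher \cite{hm} compare the Scharlemann--Thompson width of a hyperbolic $3$--manifold with areas of sweepouts, and Husz\'ar, Spreer and Wagner \cite{hsw} compare it with the width of a triangulation. In any dimension, a triangulation of a degree $d$ cover of $X$ needs at least a constant times $d$ simplices, because $X$ has positive simplicial volume. Lazarovich \cite{lazarovich} has extended this lower bound to classifying spaces of hyperbolic groups. So for layerings of bounded width, linear length is the smallest possible order of growth.

\subsection{Outline of the proof}

In Section \ref{section:straight} we straighten a layering to a sweepout by cycles of bounded volume. In Section \ref{section:width} we use it to order the tiles of the cover so that all cross-sections are bounded. Some cross-section must repeat, and regluing proves Theorem \ref{betti}.

This does not produce a finitely generated kernel. A straightened level may have very long edges, so the loops carrying its fundamental group need not stay near the cross-section. In dimension three, Maher cuts off such thin parts by surgery. We instead attach to each simplex a \emph{local subgroup}, generated by loops which are short both in the triangulation and in $X$. In Section \ref{section:local} we show that for most simplices this subgroup stays constant over a very long range of scales. The reason is that a finitely generated subgroup of an ultrapower of $\pi_1X$ meets $\pi_1X$ in a finitely generated group.

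In Section \ref{section:fiber} we use linear length to find a long stack of layers which sweeps out a proportional amount of volume. Part of it lifts to the cover given by a local subgroup $K$, where it sweeps out a large set with bounded boundary. At a definite proportion of the points of this set, the fundamental group is generated by short loops. This forces $K$ to have finitely many conjugates, and the bound on the boundary then forces $N(K)/K$ to be virtually cyclic.

\section{Straight sweepouts}\label{section:straight}

From now on $X$ is a closed connected oriented $n$--manifold, $n\ge3$, with sectional curvature at most $-1$. Its fundamental group $\G$ is torsion-free, non-abelian and hyperbolic, and acts on the universal cover $\widetilde X$. We write $p\colon M\to X$ for a connected cover of finite degree $d$.

\begin{definition}[Layering]
A \emph{layering} of $M$ is a triangulation of $M$ as a PL manifold, together with non-empty subcomplexes $W_1,\dots,W_T$ whose union is $M$, such that:
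\begin{itemize}
\item Each \emph{layer} $W_t$ is a compact $n$--manifold, with $\partial W_t=\Sg_{t-1}\sqcup\Sg_t$ and $\Sg_0=\Sg_T=\emptyset$.
\item $W_t\cap W_{t+1}=\Sg_t$, and layers which are not consecutive are disjoint.
\end{itemize}
The $\Sg_t$ are the \emph{levels}. Layers and levels may be disconnected. The \emph{length} is $T$, and the \emph{width} is the largest number of simplices, of all dimensions, in one layer. A \emph{stack} is a union of consecutive layers.
\end{definition}

\begin{definition}[Genus]
A layer $W_t$ is \emph{neutral} if both of the following hold.
\begin{itemize}
\item Each component of $W_t$ contains exactly one component of $\Sg_{t-1}$ and exactly one component of $\Sg_t$.
\item Every loop in $W_t$ based on one of these two levels is homotopic into that level, relative to its basepoint, within $W_{t-1}\cup W_t\cup W_{t+1}$.
\end{itemize}
The \emph{genus} of a layering is the number of layers which are not neutral.
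\end{definition}

A product is neutral, and so is a cobordism whose handles all have index between $2$ and $n-2$. The first and last layers are never neutral.

Order the vertices of a layering. Lift each simplex to $\widetilde X$, and replace it by the iterated geodesic cone on its vertices. This defines a map $F\colon M\to M$ which is homotopic to the identity, and is Lipschitz on each simplex. There is a constant $V$, depending only on $n$, such that every coned $k$--simplex with $2\le k\le n$ has $k$--volume at most $V$, counted with multiplicity \cite{gromov,iy}. As $n\ge3$, this applies to the top simplices of the levels as well as those of the layers.

\begin{lemma}\label{degree}
Let $W$ be a stack of $\ell$ layers in a layering of width at most $w$. Let $u_W\colon M\to\Z$ be the local degree of $F|W$, which is defined almost everywhere. Then $\int|u_W|\le\ell wV$, and $u_W$ has total variation at most $2wV$. The same bounds hold for the local degree of $p\circ F\colon W\to X$.
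\end{lemma}

\begin{proof}
The first bound is the area formula. The function $u_W$ is the density of the current $F_*[W]$, so its total variation is the mass of $F_*[\partial W]$. This is a sum of at most $2w$ coned $(n-1)$--simplices. The argument for $p\circ F$ is the same.
\end{proof}

Note that $u_M=1$, as $F$ has degree one. We next construct the layerings needed for the converse directions of both theorems.

\begin{lemma}\label{examples}
Suppose a finite cover $X'$ of $X$ has an epimorphism $\phi\colon\pi_1X'\to\Z$. Then infinitely many cyclic covers of $X'$ have layerings of bounded width, with length linear in the degree. If $\ker\phi$ is finitely generated, these may be taken to have genus two.
\end{lemma}

\begin{proof}
Choose a connected two-sided hypersurface $Y$ dual to $\phi$, and a triangulation of $X'$ containing $Y$ as a subcomplex. The infinite cyclic cover $Z$ is a union of copies $P_j$ of $X'$ cut along $Y$. Fix $r\ge1$, and let $B=P_1\cup\dots\cup P_r$. The cyclic cover of degree $2kr$ is a necklace of $2k$ copies of $B$. Take one copy as the first layer, its two neighbours as the second, and so on, ending with the opposite copy. This layering has bounded width and length $k+1$.

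Suppose $\ker\phi$ is finitely generated. We first arrange that $\pi_1Y$ maps onto it. Represent a generator by a loop $\alpha$ based on $Y$, which leaves and returns on the positive side. Its other intersections with $Y$ have signs summing to zero. If there are any, then two consecutive ones have opposite signs, and adding a tube to $Y$ along the arc between them removes both. Once none remain, add a tube along $\alpha$ itself. As $n\ge3$, these arcs may be taken to be embedded, and adding a tube keeps $Y$ connected and does not decrease the image of $\pi_1Y$. Repeat for each generator.

Now every loop in $P_0$ based on either boundary component is homotopic in $Z$ into that component. As $\pi_1P_0$ is finitely generated, we may choose $r$ so that all these homotopies can be carried out in $P_{-r}\cup\dots\cup P_r$. Pushing a loop across one $P_j$ at a time shows that every layer other than the first and last is neutral.
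\end{proof}

\section{Bounded width and cyclic covers}\label{section:width}

In this section we prove Theorem \ref{betti}. Fix a smooth triangulation of $X$, and call the lifts of its $n$--simplices to $M$ \emph{tiles}. They are unrelated to the simplices of the layering. For a set $S$ of tiles, let $\partial S$ be the set of $(n-1)$--faces which lie between a tile in $S$ and a tile not in $S$.

\begin{lemma}\label{order}
There is a constant $c$, depending only on $X$, with the following property. If $M$ has a layering of width at most $w$, then its tiles can be ordered so that every initial segment $S$ has $|\partial S|\le cw$.
\end{lemma}

\begin{proof}
Let $U_t\subset M$ be the set on which the local degree of $F|W_1\cup\dots\cup W_t$ is at least one. By Lemma \ref{degree} and the coarea formula, $U_t$ has perimeter at most $2wV$, and $U_t\mathbin{\triangle}U_{t-1}$ has volume at most $wV$. Let $\theta_t(\Delta)$ be the proportion of the tile $\Delta$ which lies in $U_t$, and let $S_t$ be the set of tiles with $\theta_t\ge1/2$. Then $S_0$ is empty, and $S_T$ contains every tile.

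The $L^1$ Poincar\'e inequality bounds $\min(\theta_t(\Delta),1-\theta_t(\Delta))$ by a constant times the perimeter of $U_t$ inside $\Delta$. For tiles sharing a face, it also bounds $|\theta_t(\Delta)-\theta_t(\Delta')|$ by a constant times the perimeter inside $\Delta\cup\Delta'$. Sum the identity
\[ 1=(1-\theta_t(\Delta))+(\theta_t(\Delta)-\theta_t(\Delta'))+\theta_t(\Delta') \]
over adjacent pairs with $\Delta\in S_t$ and $\Delta'\notin S_t$. This gives $|\partial S_t|=O(w)$. The same identity with $\theta_{t-1}(\Delta)$ in place of $\theta_t(\Delta')$ gives $|S_t-S_{t-1}|=O(w)$, and symmetrically $|S_{t-1}-S_t|=O(w)$.

By changing one tile at a time, we obtain a sequence $A_0,\dots,A_N$, running from the empty set to the set of all tiles, with $|A_j-A_{j-1}|\le1$ and $|\partial A_j|\le cw$. Among such sequences with this $N$, choose one which minimizes $\sum|\partial A_j|$, and then $\sum|A_j|$.

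We have $|\partial(A_{j-1}\cup A_j)|\ge|\partial A_j|$, since otherwise we could replace $A_j$ by the union. As $|\partial(\cdot)|$ is submodular, it follows that $|\partial(A_{j-1}\cap A_j)|\le|\partial A_{j-1}|$. So we may replace $A_{j-1}$ by the intersection, and minimality implies $A_{j-1}\subset A_j$. The sequence is therefore increasing, and defines the required order.
\end{proof}

In particular, if the dual graphs of the tilings of a family of covers are expanders, then all layerings of these covers have width at least a constant times the degree.

Let $R$ be a finite complex with two disjoint subcomplexes $Y_-$ and $Y_+$, its \emph{ends}, each identified with a fixed complex $Y$. We use homology with $\F_2$ coefficients. Let $\kappa(R)$ be the kernel of
\[ H_*(Y_-)\oplus H_*(Y_+)\to H_*(R), \]
and let $e(R)$ be the dimension of the cokernel. Write $RR'$ for the result of gluing the positive end of $R$ to the negative end of $R'$.

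\begin{lemma}\label{compose}
The subspace $\kappa(RR')$ and the integer $e(RR')-e(R)-e(R')$ depend only on $\kappa(R)$ and $\kappa(R')$. The integer is non-negative.
\end{lemma}

\begin{proof}
Let $\iota\colon H_*(Y)\to H_*(R)\oplus H_*(R')$ be induced by the middle copy of $Y$. The Mayer--Vietoris sequence gives
\[ 0\to\operatorname{coker}\iota\to H_*(RR')\to\ker\iota\to0, \]
and the homology of the two outer ends maps into $\operatorname{coker}\iota$. Now $H_*(R)$ is the direct sum of $(H_*(Y)\oplus H_*(Y))/\kappa(R)$, which receives the maps from both ends, and a complement of dimension $e(R)$. The same holds for $R'$. The two complements contribute $e(R)+e(R')$ to $e(RR')$. Everything else is determined by the two kernels.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
One direction is Lemma \ref{examples}. For the other, let $M$ be a cover of large degree with a layering of width at most $w$. Order its tiles by Lemma \ref{order}, and let $A_k$ be the set of the first $k$ tiles. Consider a block of $\Lambda$ consecutive positive indices, where $\Lambda$ is sufficiently large in terms of $X$ and $w$.

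By the sunflower lemma \cite{er}, there are many indices in the block for which the sets $\partial A_k$ have all their pairwise intersections equal to a single set $E$. Let $Y_k$ be the union of the faces in $\partial A_k-E$. Each face meets a bounded number of others. So after discarding indices, we may assume that the complexes $Y_k$ are disjoint from each other and from the faces in $E$.

Co-orient the faces of $Y_k$ away from $A_k$. There are boundedly many possibilities for $Y_k$ together with its co-orientations and its simplicial map to $X$. So we may assume that these are all identified with a single model $Y$. For $j<k$, the union $R_{jk}$ of the tiles in $A_k-A_j$ has frontier $Y_j\sqcup Y_k$, which we take as its ends. It is a non-empty proper subset of $M$, so $Y$ is non-empty. By Ramsey's theorem there are $j<k<l$ with
\[ \kappa(R_{jk})=\kappa(R_{kl})=\kappa(R_{jl}). \]
Put $R=R_{jk}$. As $R_{jl}=R_{jk}R_{kl}$, Lemma \ref{compose} shows that $\kappa(R^N)=\kappa(R)$ for every $N\ge1$.

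Let $Z$ be a bi-infinite chain of copies of $R$. At a vertex of $Y_j$, the tiles of $R$ are those outside $A_j$. At the corresponding vertex of $Y_k$, they are those inside $A_k$. These two sets of tiles are determined by the co-oriented model $Y$, and they project to complementary parts of a vertex star in $X$. Hence $Z\to X$ is a covering, and the shift acts on it freely with compact quotient.

A component of $R_{jl}$ which meets $Y_k$ must also meet $Y_j$ or $Y_l$, as otherwise it would be open and closed in $M$. So the two ends of $R_{jk}$, or those of $R_{kl}$, are joined by a path. This is recorded by the degree zero part of $\kappa$, so the ends of every $R^N$ are joined by a path. As $Z$ has finitely many components up to the shift, some component $Z_0$ is non-compact. It is an infinite cyclic cover of a finite cover of $X$. This proves the first assertion.

Now suppose that $M$ has $o(d)$ cells. Carry out the construction in $\lfloor d/\Lambda\rfloor$ disjoint blocks of indices. The resulting regions $R_{jl}$ have disjoint interiors, so the composition
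\[ \bigoplus H_*(R_{jl})\to H_*(M)\to\bigoplus H_*(R_{jl},Y_j\cup Y_l) \]
is diagonal, and has rank $\sum e(R_{jl})$. This rank is $o(d)$, so $e(R_{jl})=0$ for some block.

For that block, Lemma \ref{compose} shows that $e(R)=0$, and that the integer in the lemma is zero. Hence $e(R^N)=0$ for all $N$, and $\dim H_*(Z)\le2\dim H_*(Y)$. The chain complex of $Z_0$ is a finite free complex over $\Z[t^{\pm1}]$, and we have shown that it becomes acyclic over $\F_2(t)$. The boundary maps have at least the same ranks over $\Q(t)$, so it is acyclic over $\Q(t)$ too. Thus $H_*(Z_0;\Q)$ is finite-dimensional.
\end{proof}

\section{Local subgroups}\label{section:local}

We begin with the algebraic fact which takes the place of surgery on thin parts. Fix a non-principal ultrafilter $\omega$ on $\mathbb N$, and regard $\G$ as the diagonal subgroup of its ultrapower $\G^\omega$.

An \emph{extension of a centralizer} in a group $G$ is an amalgam $G*_C(C\times\Z)$, where $C$ is the centralizer of a non-trivial element. In a group obtained from a torsion-free hyperbolic group by finitely many such extensions, centralizers of non-trivial elements are finitely generated and abelian.

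\begin{theorem}[Kharlampovich--Myasnikov \cite{km}]\label{km}
Let $\G$ be a non-abelian torsion-free hyperbolic group. Let $G\ge\G$ be a finitely generated group which satisfies the same universal sentences as $\G$, in the language with constants from $\G$. Then $G$ embeds in a group obtained from $\G$ by finitely many extensions of centralizers.
\end{theorem}

\begin{lemma}\label{intersection}
If $L$ is a finitely generated subgroup of $\G^\omega$, then $L\cap\G$ is finitely generated.
\end{lemma}

\begin{proof}
The group $G=\langle\G,L\rangle$ lies between $\G$ and $\G^\omega$. By \L o\'s's theorem it satisfies the hypothesis of Theorem \ref{km}. So we may regard $G$ as a subgroup of $G_k$, where $G_0\cong\G$ and each $G_{j+1}$ is an extension of a centralizer in $G_j$.

The group $\G$ does not split over a trivial or cyclic subgroup. Indeed, the vertex groups of a splitting would have infinite index, and so would have zero $n$th homology. As $n\ge3$, the Mayer--Vietoris sequence would give $H_n(\G)=0$. Abelian subgroups of $\G$ are cyclic, so the subgroup $\G\le G$ fixes a vertex in the Bass--Serre tree of $G_k$. Being non-abelian, it is conjugate into $G_{k-1}$. Repeating this, and conjugating the embedding, we may assume $\G\le G_0$. The index is finite, because $H_n(\G)\ne0$.

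When a finitely generated group acts on a tree with finitely generated edge stabilizers, its vertex stabilizers are finitely generated. So if $L\cap G_{j+1}$ is finitely generated, then so is $L\cap G_j$. By induction $L\cap G_0$ is finitely generated, and $L\cap\G$ has finite index in it.
\end{proof}

Fix a finite symmetric generating set $S$ for $\G$, with word length $|\cdot|$. Let $\widehat M\to M$ be the pullback of $\widetilde X\to X$ under $p$. The group $\G$ acts freely on $\widehat M$ with quotient $M$, and the stabilizer of each component is a conjugate of $\pi_1M$.

Lift the triangulation of a layering to $\widehat M$. The distance between two $n$--simplices of $\widehat M$ is their distance in the dual graph, and is infinite if they lie in different components.

\begin{definition}[Local subgroup]
For an $n$--simplex $\s$ of $\widehat M$ and $R\ge0$, let
\[ K_R(\s)=\big\langle\, g\in\G : |g|\le R \text{ and } \dist(\s,g\s)\le R\,\big\rangle. \]
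\end{definition}

These groups increase with $R$, and they all lie in a conjugate of $\pi_1M$. The group $K_R(\s)$ belongs to the finite set $\K_R$ of subgroups generated by subsets of the $R$--ball of $\G$.

Say that a layer $W_t$ is \emph{$k$--deep} if $W_{t-k},\dots,W_{t+k}$ all exist and are neutral. We use the same term for an $n$--simplex of $\widehat M$ lying over such a layer.

\begin{lemma}\label{chain}
For each $k$, let $\s_k$ be a $k$--deep simplex for some layering, of width at most $w$, of some finite cover of $X$. Let $K_R\in\K_R$ be the value taken by $K_R(\s_k)$ for $\omega$--almost all $k$. Then the chain $K_1\le K_2\le\cdots$ is eventually constant.
\end{lemma}

\begin{proof}
The simplex $\s_k$ lies over a component of some layer $W_t$. Let $\Sg$ be the component of $\Sg_t$ contained in it. Choose a vertex $v_k$ over $\Sg$ which is joined to $\s_k$ by an edge path over $W_t$ of length at most $w$.

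The fundamental group of $\Sg$, based at the image of $v_k$, is generated by $w$ edge loops of length at most $2w$. The lift of the $j$th loop which starts at $v_k$ ends at $a_{k,j}v_k$, for some $a_{k,j}\in\G$. We have no bound on $|a_{k,j}|$. Let $L\le\G^\omega$ be generated by the $w$ elements $(a_{k,j})_k$. We claim that $\bigcup_RK_R=L\cap\G$. By Lemma \ref{intersection}, this will complete the proof.

Suppose $g\in\G$ satisfies $\dist(\s_k,g\s_k)\le R$ for almost all $k$. Then $v_k$ is joined to $gv_k$ by an edge path over $W_{t-R}\cup\dots\cup W_{t+R}$, whose length is bounded in terms of $R$ and $w$. For $k\ge R$ these layers are neutral. By van Kampen's theorem, and by pushing across one layer at a time, the projected loop is homotopic in $W_{t-R-1}\cup\dots\cup W_{t+R+1}$ to a word in the chosen generators of $\pi_1\Sg$. There are finitely many combinatorial possibilities for this stack, together with the loop and the generators. So a single word works for almost all $k$. Its value on the $a_{k,j}$ is $g$, and hence $g\in L$.

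Conversely, if $g\in L\cap\G$, then $g$ is the value of a fixed word in the $a_{k,j}$ for almost all $k$. So $v_k$ and $gv_k$ are joined by an edge path of bounded length. Each vertex lies in at most $2w$ simplices, so $\dist(\s_k,g\s_k)$ is bounded too. Thus $g\in K_R$ for some $R$.
\end{proof}

The scale at which the chain becomes constant need not be uniform. The following uniform statement is enough for us.

\begin{lemma}\label{stable}
Given $w$, a number $\e>0$ and integers $R_0<R_1<\cdots$, there is an integer $J$ with the following property. Take any layering of width at most $w$ of a finite cover $M$, and any finite measure $\mu$ on the $J$--deep simplices of $\widehat M$, of total mass $\|\mu\|$. Then for some $j<J$,
\[ \mu\{\s: K_{R_j}(\s)\ne K_{R_{j+1}}(\s)\}\le\e\|\mu\|. \]
\end{lemma}

\begin{proof}
Otherwise, for each $J$ there is a counterexample $\mu_J$, which we normalize to have mass one. Give each simplex $\s$ a sequence $x(\s)\in\{0,1\}^{\mathbb N}$, by setting $x_j(\s)=1$ when $K_{R_j}(\s)\ne K_{R_{j+1}}(\s)$. A subsequence of the measures $x_*\mu_J$ converges weakly to a probability measure $\nu$, and $\nu\{x_j=1\}\ge\e$ for every $j$.

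By Fatou's lemma, the sequences with infinitely many ones have $\nu$--measure at least $\e$. Choose such a sequence $y$ in the support of $\nu$. For each $k$, the cylinder given by the first $k$ terms of $y$ has positive measure under $x_*\mu_J$ for some $J\ge k$. So there is a $k$--deep simplex $\s_k$ for which $x(\s_k)$ begins with those terms. For these simplices, $K_{R_j}\ne K_{R_{j+1}}$ whenever $y_j=1$. This contradicts Lemma \ref{chain}.
\end{proof}

\section{Heegaard gradient and algebraic fibers}\label{section:fiber}

We first give a way to recognize a virtual fiber. The Schreier graph of a subgroup $K\le\G$ has vertex set $K\backslash\G$, with an edge from $z$ to $zs$ for each $s\in S$. The stabilizer of the vertex $Kg$ is $g^{-1}Kg$. For a finitely supported function $u\colon K\backslash\G\to\Z$, put
\[ \|u\|=\sum_z|u(z)|,\qquad \|\nabla u\|=\sum_z\sum_{s\in S}|u(zs)-u(z)|. \]
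If $u$ vanishes somewhere, then $\max|u|\le\|\nabla u\|$, as the graph is connected.

\begin{lemma}\label{recognize}
Given a finite set $\K$ of subgroups of $\G$ and a number $P\ge1$, there is a number $\lambda$ with the following property. Let $K\in\K$, and let $u\colon K\backslash\G\to\Z$ be a finitely supported function which vanishes somewhere. Suppose that
\begin{itemize}
\item $\|u\|\ge\lambda$ and $\|\nabla u\|\le P$, and
\item at least half of $\|u\|$ comes from vertices whose stabilizers belong to $\K$.
\end{itemize}
Then $N(K)$ has finite index in $\G$, and $N(K)/K$ is infinite and virtually cyclic.
\end{lemma}

\begin{proof}
Let $k=|\K|$. Push the probability measure $|u|/\|u\|$ forward to the conjugacy class of $K$, by taking stabilizers. Some conjugate $K'$ receives mass at least $1/(2k)$. Conjugating a subgroup by an element of $S$ changes its mass by at most $P/\lambda$.

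Suppose $K$ has more than $4k$ conjugates. Then at least $4k+1$ of them are obtained from $K'$ by conjugating by elements of length at most $4k$. If $\lambda\ge16k^2P$, each of these has mass at least $1/(4k)$, which is impossible. So $N(K)$ has finite index, and $Q=N(K)/K$ acts freely and cocompactly on the Schreier graph.

The support of $u$ has at least $\lambda/P$ vertices, and at most $P$ boundary edges. For large $\lambda$, this rules out the members of $\K$ for which $Q$ is finite. If $Q$ is infinite and not virtually cyclic, then it has at least quadratic growth \cite{mann}. By the isoperimetric inequality of Coulhon and Saloff-Coste \cite{cs}, a finite set of $m$ vertices then has at least a constant times $\sqrt m$ boundary edges. As $\K$ is finite, a large enough $\lambda$ rules out these members as well.
\end{proof}

We will obtain such a function by counting intersections of the straightened layering with a random Cayley graph. The map $p\circ F$ lifts to a $\G$--equivariant map $\widehat F\colon\widehat M\to\widetilde X$. Choose a basepoint in $X$, and smooth loops at it which represent the elements of $S$.

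Choose also a family of diffeomorphisms $\psi_a$ of $X$, parameterized by a Euclidean ball, such that $\psi_0$ is the identity and $a\mapsto\psi_a(x)$ is a submersion for every $x$. For example, compose the short-time flows of finitely many vector fields which span every tangent space. Pick $a$ uniformly at random from a smaller closed ball, apply $\psi_a$ to the loops, and lift. This gives a random point $o\in\widetilde X$, and a random arc from $o$ to $so$ for each $s\in S$.

Almost surely, the orbit of $o$ misses the image of the $(n-1)$--skeleton of $\widehat M$, and the arcs miss the image of the $(n-2)$--skeleton. For a positively oriented $n$--simplex $\s$, let $\delta(\s)$ be the local degree of $\widehat F|\s$ at $o$. For an oriented $(n-1)$--simplex $\tau$, let $\beta_s(\tau)$ be the intersection number of $\widehat F|\tau$ with the arc from $o$ to $so$. These are finitely supported integral cochains. The local degree of $\widehat F|\s$ at $so$ is $\delta(s^{-1}\s)$. So, with the appropriate sign convention,
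\begin{equation}\label{cobound}
\delta(s^{-1}\s)-\delta(\s)=\beta_s(\partial\s).
\end{equation}

For a subcomplex $W$ of $M$, define
\[ m(W)=\sum_\s|\delta(\s)|+\sum_{s\in S}\sum_\tau|\beta_s(\tau)|,\qquad D(W)=\sum_\s\delta(\s), \]
where $\s$ and $\tau$ run over the simplices of $\widehat M$ lying over $W$. For a stack $W$, the number $D(W)$ is the local degree of $p\circ F|W$ at the image of $o$. Let $\overline D(W)$ be the average of this local degree over $X$. Then $\overline D$ is additive over layers, and $\overline D(M)=d$.

\begin{lemma}\label{random}
There is an integer $A\ge1$, depending only on $X$, $w$ and the choices above, with the following property. In any layering of width at most $w$, every layer $W_t$ and every stack $W$ satisfy
\[ \E\,m(W_t)\le A,\qquad|\overline D(W_t)|\le A,\qquad\E\,|D(W)-\overline D(W)|\le A. \]
\end{lemma}

\begin{proof}
The random point $\psi_a(x)$ has bounded density, uniformly in $x$. By the area formula, the expected number of times that a Lipschitz $n$--simplex in $X$ covers the random basepoint is at most a constant times its volume. Likewise, the expected number of intersections of a Lipschitz $(n-1)$--simplex with the random loops is at most a constant times its $(n-1)$--volume. These volumes are at most $V$, which gives the first bound. The second follows from Lemma \ref{degree}. The third follows from the bound on total variation in that lemma, and the $L^1$ Poincar\'e inequality on $X$.
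\end{proof}

Fix a stack $W$ and a value of $a$. Call an $n$--simplex $\s$ over $W$ \emph{active} if $\delta(\s)\ne0$, or if $\beta_s(\tau)\ne0$ for some face $\tau$ of $\s$ and some $s$. There are at most $2m(W)$ active simplices.

Make the active simplices into a graph with labelled edges. Join two of them by an edge labelled $1$ if they share an $(n-1)$--face. Join $\s$ to $s^{-1}\s$ by an edge labelled $s$ if both are active. Reversing an edge inverts its label. We call the components of this graph the \emph{pieces} of $W$. The next lemma lifts each piece to the Schreier graph of a local subgroup, without creating any new boundary.

\begin{lemma}\label{pieces}
Suppose there are at most $N$ active simplices, and let $R'\ge2N$. In each piece $Y$ choose any simplex $\s_Y$, and put $K_Y=K_{R'}(\s_Y)$. There are maps $q\colon Y\to K_Y\backslash\G$ such that:
\begin{enumerate}
\item For each $\s\in Y$ we have $q(\s)=K_Yg$, for some $g$ with $|g|\le N$ and $\dist(\s_Y,g\s)\le N$.
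\item The functions $u_Y(z)=\sum_{\s\in Y,\ q(\s)=z}\delta(\s)$ satisfy
\[ \sum_Y\sum_zu_Y(z)=D(W),\qquad\sum_Y\|\nabla u_Y\|\le m(\partial W). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a path of length $k$ in $Y$ from $\s_Y$ to $\s$, and let $g$ be the product of its labels. Then $|g|\le k$, and induction on $k$ shows that $\dist(\s_Y,g\s)\le k$. The fundamental group of $Y$ is generated by loops of length at most $2N$, and their labels therefore lie in $K_Y$. So $q(\s)=K_Yg$ does not depend on the path. Taking a shortest path gives (1). The first equation in (2) is immediate.

If $\delta(\s')\ne0$, then \eqref{cobound} shows that $s\s'$ is active. So it lies in the same piece as $\s'$, and $q(\s')=q(s\s')s$. It follows that
\[ u_Y(zs)-u_Y(z)=\sum_{\s\in Y,\ q(\s)=z}\big(\delta(s^{-1}\s)-\delta(\s)\big)=\sum_{\s\in Y,\ q(\s)=z}\beta_s(\partial\s). \]
Suppose that $\beta_s(\tau)\ne0$, where $\tau$ lies over $W$ but not over $\partial W$. The two $n$--simplices containing $\tau$ are active, lie in the same piece, and have the same image under $q$. So the contributions of $\tau$ cancel. Each face over $\partial W$ belongs to exactly one $n$--simplex over $W$. Summing absolute values over $z$, $s$ and $Y$ gives the inequality in (2).
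\end{proof}

We can now prove the main theorem. The converse direction is Lemma \ref{examples}. For the forward direction, suppose that the layerings have width at most $w$ and length at most $Cd_i$, where $C\ge1$.

\medskip\noindent\emph{Choosing the scales.}
Take $A$ from Lemma \ref{random}, and put
\[ P=10A,\qquad\eta=\frac1{40CP},\qquad\e=\frac{\eta^2}{AC}. \]
For each $R$, let $\lambda(R)$ be given by Lemma \ref{recognize} for $\K_R$ and $P$. Choose an integer
\[ \ell(R)\ge\max\{20AC,\ 4CP\lambda(R)\}. \]
Define $R_0=1$ and $R_{j+1}=R_j+2P\ell(R_j)$, and take $J$ from Lemma \ref{stable}. None of these choices depends on $i$.

Let $M=M_i$ with $i$ large, and write $d$ for its degree. Give each $J$--deep simplex of $\widehat M$ the mass $\mu(\s)=\E|\delta(\s)|$. The total mass is at most $ACd$. Take the index $j<J$ given by Lemma \ref{stable}, and write
\[ R=R_j,\qquad\ell=\ell(R),\qquad N=P\ell,\qquad R'=R_{j+1}=R+2N. \]
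These numbers are bounded independently of $i$, so we may assume $d>N$. Call a $J$--deep simplex \emph{good} if $K_R(\s)=K_{R'}(\s)$, and \emph{bad} otherwise. This does not depend on the random parameter $a$. The bad simplices have total mass at most $\eta^2d$.

\medskip\noindent\emph{Choosing a stack.}
Divide the layers into consecutive stacks of $\ell$ layers each, with fewer than $\ell$ left over. Discard the leftover layers, and every stack containing a layer which is not $J$--deep. This removes at most $\ell+\ell(2J+1)g_i=o(d)$ layers. For large $i$, they contribute at most $d/4$ to $\overline D(M)=d$.

Discard also every stack over which the bad simplices have mass more than $\eta\ell$. There are at most $\eta d/\ell$ such stacks, and they contribute at most $\eta Ad\le d/4$. At most $Cd/\ell$ stacks remain, so one of them, $W$, has $\overline D(W)\ge\ell/(2C)$.

By Lemma \ref{random} and Markov's inequality, each of the following four statements fails with probability at most $1/5$:
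\[ m(W)\le5A\ell,\qquad m(\partial W)\le P,\qquad\sum_{\s\text{ bad, over }W}|\delta(\s)|\le5\eta\ell,\qquad D(W)\ge\overline D(W)-5A. \]
Fix $a$ so that all four hold. Then there are at most $N$ active simplices, and $D(W)\ge\ell/(4C)$.

\medskip\noindent\emph{Finding a fiber.}
Apply Lemma \ref{pieces}, taking $\s_Y$ to be good whenever $Y$ contains a good simplex. Each $K_Y$ lies in a conjugate of $\pi_1M$, so it has index at least $d>N$. Hence each $u_Y$ vanishes somewhere, and $\|\nabla u_Y\|\ge1$ unless $u_Y=0$. So at most $P$ of these functions are non-zero, and some piece $Y$ has
\[ \|u_Y\|\ge\frac{\ell}{4CP}\ge\lambda(R),\qquad\|\nabla u_Y\|\le P. \]
The vertices which are not images of good simplices contribute at most $5\eta\ell=\ell/(8CP)$ to $\|u_Y\|$. This is at most half of the total. In particular $Y$ contains a good simplex, so $\s_Y$ is good, and $K=K_Y=K_R(\s_Y)$ belongs to $\K_R$.

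Let $\s\in Y$ be good, and write $q(\s)=Kg$ as in Lemma \ref{pieces}. If $h$ is one of the defining generators of $K_R(\s_Y)$, then
\[ |g^{-1}hg|\le R+2N,\qquad\dist(\s,g^{-1}hg\s)=\dist(g\s,hg\s)\le R+2N. \]
So $g^{-1}Kg\le K_{R'}(\s)=K_R(\s)$. In the same way, $gK_R(\s)g^{-1}\le K_{R'}(\s_Y)=K$. The stabilizer of $q(\s)$ is therefore $K_R(\s)$, which belongs to $\K_R$.

All the hypotheses of Lemma \ref{recognize} now hold. So $K$ has finitely many conjugates in $\G$, and $N(K)/K$ is infinite and virtually cyclic.

\medskip\noindent\emph{Returning to the cover.}
Let $\mathcal F$ be the set of all conjugates of those members of $\K_{R_J}$ which have these two properties. It is a finite set of finitely generated subgroups, and does not depend on $i$. We have shown that $H=\pi_1M$ contains some $K\in\mathcal F$.

Let $K^+$ be the normal closure of $K$ in $H$. It is generated by members of $\mathcal F$, so it is finitely generated, and there are finitely many possibilities for it. Its index in $\G$ is at least $d$, so for large $i$ that index is infinite. The group $H/K^+$ has a subgroup of finite index which is a quotient of $(H\cap N(K))/K$. So $H/K^+$ is infinite and virtually cyclic, and hence maps onto $\Z$ or the infinite dihedral group with finite kernel.

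The kernel $G$ of the resulting map on $H$ contains $K^+$ with finite index, and so is finitely generated. Finally, $N(K^+)/K^+$ contains $H/K^+$ with finite index. It is therefore virtually cyclic, and has finitely many conjugacy classes of finite subgroups. As $G/K^+$ is such a subgroup, there are finitely many possibilities for $G$ up to conjugacy.

Theorem \ref{main} follows. \qed

\end{document}
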